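\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\GL}{Gy\H{o}ri--Lov\'asz}
\newcommand{\caR}{\mathcal{R}}

\title{Contractions Suffice: A Short Proof of the\\ Polynomial-Time \GL{} Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the partition promised by the \GL{} theorem can be computed in polynomial time. This was recently proved by Hajiaghayi, JafariRaviz, Kaviani, and Mohammadkhani, whose algorithm maintains a \emph{flow-essential assignment} through edge deletions, terminal deletions, and contractions.

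We show that their invariant always survives the contraction of some edge into a terminal. The invariant can be tested with maximum flows, so a greedy algorithm follows: contract any such edge and repeat. The proof consists of one uncrossing argument and one exchange argument. It applies to Lov\'asz's directed version with $k$ part of the input. With one additional rounding step, it also gives the weighted version.
\end{abstract}

\section{Introduction}

Choose $k$ vertices of a $k$-connected graph, and $k$ positive integers that add up to the number of vertices. The \GL{} theorem says that the graph splits into $k$ connected parts of these sizes, with the $i$-th chosen vertex in the $i$-th part. The statement was conjectured by Frank~\cite{Fra75}. Gy\H{o}ri~\cite{Gyo76} proved it by a local search that may take exponentially many steps; see Hoyer and Thomas~\cite{HT16} for an exposition. Lov\'asz~\cite{Lov77} proved a directed version by a homological argument, and Chen et al.~\cite{CKL07} extended that argument to vertex weights in their work on confluent flows.

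Computing the partition turned out to be much harder. On general graphs, polynomial-time algorithms were found for $k=2$~\cite{STN90}, $k=3$~\cite{WK93}, and $k=4$~\cite{Hoy19}, while the algorithm of Chandran, Cheung, and Issac~\cite{CCI18} for arbitrary $k$ takes exponential time. In August 2026, Hajiaghayi, JafariRaviz, Kaviani, and Mohammadkhani~\cite{HJKM26} gave a polynomial-time algorithm for all $k$, including the directed and weighted versions. Theirs is the only earlier proof of this result that we know. In this paper, we keep their invariant and replace the argument that maintains it by a much shorter one.

\subsection{Our Results}

Let $G=(V,E)$ be a directed graph with a set $T$ of $k$ \emph{terminals}, and write $U=V\setminus T$. Edges leaving terminals are never needed, and we assume that there are none. For $v\in U$, let $\kappa_G(v)$ be the largest number of directed paths from $v$ to distinct terminals that pairwise share only $v$. The graph is \emph{$k$-$T$-connected} if $\kappa_G(v)=k$ for all $v\in U$. By Menger's theorem, an undirected $k$-connected graph has this property for every choice of $T$ once its edges are directed both ways.

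Each terminal $t$ has a nonnegative integer \emph{capacity} $c_t$. A \emph{connected partition} is a partition $\langle V_t\rangle_{t\in T}$ of $V$ in which $t\in V_t$ and every vertex of $V_t$ reaches $t$ in $G[V_t]$. Our goal is the main theorem of~\cite{HJKM26}.

\begin{theorem}[\cite{HJKM26}]\label{thm:main}
If $G$ is $k$-$T$-connected and $\sum_{t\in T}c_t=|U|$, then a connected partition with $|V_t|=c_t+1$ for all $t\in T$ exists and can be found in polynomial time.
\end{theorem}

We grow the parts one vertex at a time. For an edge $(p,s)$ with $s\in T$, the \emph{contraction} $G/ps$ is obtained by redirecting to $s$ all edges that enter $p$, deleting $p$, and discarding duplicate edges. It records the decision to put $p$ in the part of $s$. We write $c-\mathbf 1_s$ for the capacities with $c_s$ lowered by one.

\paragraph{The Flow-Essential Assignment Condition.}
It can happen that every contraction destroys $k$-$T$-connectivity. The central idea of~\cite{HJKM26} is to maintain the following weaker property.

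\begin{definition}[Essential terminals and witnesses~\cite{HJKM26}]
A terminal $t$ is \emph{essential} for $v\in U$ if $\kappa_{G-t}(v)<\kappa_G(v)$. A \emph{witness} for $(G,c)$ is a map $\phi\colon U\to T$ such that $\phi(v)$ is essential for $v$ for all $v\in U$, and $|\phi^{-1}(t)|=c_t$ for all $t\in T$. The \emph{Flow-Essential Assignment Condition} says that a witness exists.
\end{definition}

\begin{theorem}[\cite{HJKM26}]\label{thm:witness}
The conclusion of Theorem~\ref{thm:main} holds whenever $(G,c)$ has a witness.
\end{theorem}

\paragraph{Maintaining the condition.}
Our new result is that a single contraction always preserves the condition.

\begin{theorem}[Contraction theorem]\label{thm:contract}
If $(G,c)$ has a witness and $U\ne\emptyset$, then there is an edge $(p,s)$ with $s\in T$ such that $(G/ps,\,c-\mathbf 1_s)$ has a witness.
\end{theorem}

To prove it, we let each vertex $v$ rank its essential terminals by \emph{depth}. A terminal is essential for $v$ when it lies on a minimum cut between $v$ and $T$, and its depth measures how close to $v$ such a cut can be. Uncrossing shows that contracting another vertex into $s$ can cost $v$ only terminals that are strictly deeper than $s$ (Lemma~\ref{lem:survive}). We therefore look for a terminal $s$ that no vertex ranks strictly ahead of its assigned terminal. A witness of minimum total depth has one, since otherwise we could improve it along a cycle (Lemma~\ref{lem:exchange}).

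\paragraph{An example.}
The following graph is from~\cite[Figure~1]{HJKM26}. Direct the cycle $a_1b_1a_2b_2a_3b_3$ both ways, and add edges from $a_i$ and $b_i$ to the terminal $t_i$. Take $c=(1,1,4)$. Contracting $a_1$ into $t_1$ breaks the condition: it fills $t_1$ and leaves $t_1$ as the only essential terminal of $b_1$. Depth warns of this. For $a_i$ and $b_i$, the terminal $t_i$ has depth $0$ and the other two terminals have depth $6$. A witness of minimum total depth sends $a_1$ to $t_1$, $a_2$ to $t_2$, and all other vertices to $t_3$. Then $b_1$ would prefer $t_1$ and $b_2$ would prefer $t_2$, but no vertex would gain by moving to $t_3$. So we contract $a_3$ into $t_3$.

\paragraph{Comparison with the earlier proof.}
The algorithm of~\cite{HJKM26} contracts a vertex only after deleting all but one of its outgoing edges. To find an edge to delete, it removes the full terminals, proves that the others can be matched to distinct in-neighbors, and selects a second edge at each matched vertex. It then shifts the witness along cycles until one of these edges is no longer critical. Progress rests on three lemmas about critical edges, the last of which compares cuts in four graphs.

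We need no edge deletions, terminal deletions, matching of terminals to in-neighbors, or critical edges. Besides the invariant, we take from~\cite{HJKM26} the cut description of essential terminals and the plan of combining uncrossing with cyclic shifts of a witness. What is new is the depth ranking, Lemma~\ref{lem:survive}, and Theorem~\ref{thm:contract}. The exchange argument is also a form of the envy-cycle argument from fair division~\cite{Var74,LMMS04}. The only results we use without proof are Menger's theorem and textbook facts on network flows~\cite{Sch03}.

\paragraph{The weighted version.}
Now let each $v\in U$ have a positive integer weight $w_v$, and let $w_{\max}$ be the largest weight. Following~\cite{HJKM26}, we let a vertex divide its weight among its essential terminals. A \emph{split witness} is a map $\psi\colon U\times T\to\mathbb Z_{\ge0}$ such that $\sum_t\psi(v,t)=w_v$ for all $v$, $\sum_v\psi(v,t)\le c_t$ for all $t$, and $\psi(v,t)>0$ only if $t$ is essential for $v$. Section~\ref{sec:weighted} recovers both weighted theorems of~\cite{HJKM26} for general directed graphs. We do not revisit their separate near-linear-time algorithm for acyclic graphs.

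\begin{theorem}[\cite{HJKM26}]\label{thm:weighted}
Suppose that a split witness exists, as it does when $G$ is $k$-$T$-connected and $\sum_v w_v\le\sum_t c_t$. Then a connected partition with
\[
\sum_{v\in V_t\setminus T}w_v\le c_t+w_{\max}-1\qquad\text{for all }t\in T
\]
can be found in polynomial time, with weights and capacities given in binary.
\end{theorem}

\section{Preliminaries}

Let $n=|V|$ and $m=|E|$. We describe a cut by the set of vertices behind it.

\begin{definition}[Boundary and tight sets]
The \emph{boundary} $\partial X$ of $X\subseteq U$ is the set of vertices outside $X$ that receive an edge from $X$. For $v\in U$, the set $X$ is \emph{$v$-tight} if $v\in X$ and $|\partial X|=\kappa_G(v)$.
\end{definition}

Menger's theorem~\cite{Men27} states that $\kappa_G(v)$ is the minimum size of a set $S\subseteq V\setminus\{v\}$ that meets every path from $v$ to $T$. If $v\in X\subseteq U$, then $\partial X$ is such a set. Conversely, given such an $S$, the set $X$ of vertices reachable from $v$ in $G-S$ satisfies $X\subseteq U$ and $\partial X\subseteq S$. Hence
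\begin{equation}\label{eq:menger}
\kappa_G(v)=\min\{|\partial X| : v\in X\subseteq U\}.
\end{equation}

\begin{lemma}[Essential terminals and tight sets]\label{lem:essential}
A terminal $t$ is essential for $v$ if and only if $t\in\partial X$ for some $v$-tight set $X$. In particular, $t$ is essential for $v$ if $(v,t)\in E$.
\end{lemma}
\begin{proof}
Deleting $t$ replaces each $\partial X$ by $\partial X\setminus\{t\}$. This lowers the minimum in~\eqref{eq:menger} exactly when $t$ lies in the boundary of a minimizer.
\end{proof}

We also need the standard uncrossing property of minimum cuts.

\begin{lemma}[Union and intersection]\label{lem:uncross}
If $X$ and $Y$ are $v$-tight, then so are $X\cup Y$ and $X\cap Y$. Moreover, every terminal in $\partial X\cap\partial Y$ lies in $\partial(X\cap Y)$.
\end{lemma}
\begin{proof}
Write $\Gamma(X)=X\cup\partial X$, so that $|\partial X|=|\Gamma(X)|-|X|$. We have $\Gamma(X\cup Y)=\Gamma(X)\cup\Gamma(Y)$ and $\Gamma(X\cap Y)\subseteq\Gamma(X)\cap\Gamma(Y)$. Therefore
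\[
|\partial(X\cup Y)|+|\partial(X\cap Y)|\le|\partial X|+|\partial Y|=2\kappa_G(v).
\]
By~\eqref{eq:menger}, each term on the left is at least $\kappa_G(v)$, so equality holds. Thus both sets are $v$-tight and $\Gamma(X\cap Y)=\Gamma(X)\cap\Gamma(Y)$. The last claim follows because $X\cap Y$ contains no terminal.
\end{proof}

\section{The Polynomial-Time Algorithm}\label{sec:algorithm}

We first present the algorithm and derive Theorems~\ref{thm:main} and~\ref{thm:witness} from the contraction theorem. We then prove the contraction theorem.

\subsection{\textsc{GreedyPartition} Algorithm}

\begin{algorithm}[ht]
\caption{\textsc{GreedyPartition}$(G,T,c)$}\label{alg:greedy}
\KwIn{A graph $G$ with terminals $T$ and capacities $c$, such that $(G,c)$ has a witness}
\KwOut{A connected partition with $|V_t|=c_t+1$ for all $t\in T$}
$V_t\gets\{t\}$ for every $t\in T$\;
\While{$G$ has a non-terminal vertex}{
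  Find an edge $(p,s)$ with $s\in T$ such that $(G/ps,\,c-\mathbf 1_s)$ has a witness\;
  $V_s\gets V_s\cup\{p\}$,\quad $G\gets G/ps$,\quad $c\gets c-\mathbf 1_s$\;
}
\Return $\langle V_t\rangle_{t\in T}$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Run Algorithm~\ref{alg:greedy}. By Theorem~\ref{thm:contract}, the required edge exists in each of the $|U|$ iterations. We find it by testing the at most $m$ candidates with $c_s>0$. A test determines the essential terminals by $k+1$ maximum flows per vertex, and then looks for a perfect matching between the non-terminals and a set with one copy of each terminal per unit of capacity. The running time is therefore polynomial.

An edge $(p,s)$ of the current graph comes from an edge of the input graph from $p$ into the current set $V_s$. By induction, every vertex of $V_s$ reaches $s$ inside $V_s$. The final instance has a witness and no non-terminals, so all its capacities are zero. Hence each part has received exactly its prescribed number of vertices.
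\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For all $v\in U$ and $t\in T$ we have $\kappa_{G-t}(v)\le k-1<\kappa_G(v)$. So every terminal is essential for every vertex, and any map $\phi$ with $|\phi^{-1}(t)|=c_t$ for all $t$ is a witness. Apply Theorem~\ref{thm:witness}.
\end{proof}

\subsection{Proof of the Contraction Theorem}

\begin{definition}[Depth]
The \emph{depth} of a terminal $t$ for a vertex $v\in U$ is
\[
d_v(t)=
\begin{cases}
0 & \text{if }(v,t)\in E,\\
\min\{|X| : X\text{ is $v$-tight and }t\in\partial X\} & \text{otherwise,}
\end{cases}
\]
where the minimum of the empty set is $\infty$.
\end{definition}

By Lemma~\ref{lem:essential}, $d_v(t)$ is finite exactly when $t$ is essential for $v$. Since tight sets are nonempty, it is zero exactly when $(v,t)\in E$. The proof rests on two lemmas.

\begin{lemma}[Shallow terminals stay essential]\label{lem:survive}
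Let $(p,s)$ be an edge with $s\in T$, and let $v\in U\setminus\{p\}$. If $t$ is essential for $v$ in $G$ and $d_v(t)\le d_v(s)$, then $t$ is essential for $v$ in $G/ps$.
\end{lemma}

\begin{lemma}[Terminals that no vertex prefers]\label{lem:exchange}
Let $U\ne\emptyset$, and let $\phi$ be a witness that minimizes $\sum_{v\in U}d_v(\phi(v))$. There is a nonempty set $I$ of terminals, each with an incoming edge, such that for all $v\in U$ and $s\in I$,
\[
d_v(\phi(v))\le d_v(s),\qquad\text{with equality only if }\phi(v)\in I.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Take $\phi$ and $I$ as in Lemma~\ref{lem:exchange}. Choose any edge $(p,t)$ with $t\in I$, and let $s=\phi(p)$. Since $d_p(t)=0$, the lemma gives $d_p(s)=0$ and $s\in I$. In particular, $(p,s)$ is an edge. Every $v\in U\setminus\{p\}$ satisfies $d_v(\phi(v))\le d_v(s)$, so $\phi(v)$ is essential for $v$ in $G/ps$ by Lemma~\ref{lem:survive}. Hence the restriction of $\phi$ to $U\setminus\{p\}$ is a witness for $(G/ps,\,c-\mathbf 1_s)$.
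\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:survive}]
Let $G'=G/ps$ and $\kappa=\kappa_G(v)$. We write $\partial'$ for boundaries in $G'$; tightness refers to $G$ unless we say otherwise. For $Y\subseteq U\setminus\{p\}$, the set $\partial'Y$ is $\partial Y$ with $p$ replaced by $s$. So every terminal of $\partial Y$ lies in $\partial'Y$, and
\begin{equation}\label{eq:drop}
|\partial'Y|=
\begin{cases}
|\partial Y|-1 & \text{if }p,s\in\partial Y,\\
|\partial Y| & \text{otherwise.}
\end{cases}
\end{equation}
If $(v,t)\in E$, then this edge is also in $G'$ and we are done. Otherwise, choose a $v$-tight set $X$ with $t\in\partial X$ and $|X|=d_v(t)$. By Lemma~\ref{lem:essential}, it suffices to find a $v$-tight set of $G'$ with $t$ in its boundary.

\emph{Case 1: some $v$-tight set $Y$ has $p,s\in\partial Y$.}
We first show that $p\notin X$. If $p\in X$, then $s\in\partial X$. By Lemma~\ref{lem:uncross}, $X\cap Y$ is then a $v$-tight set with $s$ in its boundary. It misses $p$, so $d_v(s)\le|X\cap Y|<|X|=d_v(t)$, contrary to the hypothesis.

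Thus the $v$-tight set $X\cup Y$ avoids $p$ and has $p$, $s$, and $t$ in its boundary. By~\eqref{eq:drop}, we have $|\partial'(X\cup Y)|=\kappa-1$ and $\kappa_{G'}(v)\ge\kappa-1$. Hence $X\cup Y$ is the required set.

\emph{Case 2: no $v$-tight set has both $p$ and $s$ in its boundary.}
Then~\eqref{eq:menger} and~\eqref{eq:drop} give $\kappa_{G'}(v)\ge\kappa$. If $p\notin X$, then $X$ is the required set. If $p\in X$, then $s\in\partial X$ and $\partial(X\setminus\{p\})\subseteq\partial X\cup\{p\}$, so
\[
\partial'(X\setminus\{p\})\subseteq\partial X.
\]
The left side has at least $\kappa_{G'}(v)\ge\kappa$ elements, because $v\in X\setminus\{p\}$. The right side has exactly $\kappa$. So the two sides are equal, and $X\setminus\{p\}$ is the required set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Let $T_0$ be the set of terminals with an incoming edge. Each $\phi(v)$ lies in a boundary and hence in $T_0$, so $T_0\ne\emptyset$. Define a directed multigraph $\caR$ on $T_0$ with an arc $\phi(v)\to s$, labeled $v$, whenever $d_v(s)\le d_v(\phi(v))$. Let $I$ be a strongly connected component of $\caR$ that no arc enters from outside.

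Suppose that $s\in I$ and $d_v(s)\le d_v(\phi(v))$. We must show that $\phi(v)\in I$ and that equality holds. The arc $\phi(v)\to s$ labeled $v$ ends in $I$. Hence $\phi(v)\in I$, and this arc lies on a simple directed cycle, possibly a loop. The arcs of the cycle have distinct tails, so they have distinct labels. Reassign each label from the tail of its arc to the head. Every terminal keeps its number of assigned vertices, and no vertex moves to a greater depth. All assigned depths thus stay finite, and we obtain another witness. By the minimality of $\phi$, no vertex has moved to a smaller depth either. In particular, $d_v(s)=d_v(\phi(v))$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main}, \ref{thm:witness}, and~\ref{thm:contract}.

\section{Generalization to Weighted Graphs}\label{sec:weighted}

Depths appeared only in the analysis of Algorithm~\ref{alg:greedy}. The weighted algorithm computes them (Proposition~\ref{prop:depth}) and follows the proof of Theorem~\ref{thm:contract}. The one new difficulty is that the vertex we wish to contract may divide its weight among several terminals. We handle it by the forest rounding of Lenstra, Shmoys, and Tardos~\cite{LST90}, which plays the role of the rounding step in~\cite{HJKM26}.

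\subsection{\textsc{WeightedPartition} Algorithm}

The algorithm repeats the following round while $U\ne\emptyset$. As before, contracting $p$ into $s$ adds $p$ to $V_s$.

Compute a split witness $\psi$ that minimizes $\sum\psi(v,t)\,d_v(t)$, where the sum is over the essential pairs. This is an integral minimum-cost flow problem. On the terminals with an incoming edge, let $\caR$ have an arc $t\to s$ labeled $v$ whenever $\psi(v,t)>0$ and $d_v(s)\le d_v(t)$. Let $I$ be a strongly connected component that no arc enters from outside.

Along a simple cycle of $\caR$, we can move one unit of each label's weight from the tail of its arc to the head. The tails are distinct, so no entry of $\psi$ is lowered twice, and the result is a split witness. As in Lemma~\ref{lem:exchange}, minimality gives
\begin{equation}\label{eq:split}
\psi(v,t)>0\text{ and }s\in I\quad\Longrightarrow\quad d_v(t)\le d_v(s),\text{ with equality only if }t\in I.
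\end{equation}

Let $P\ne\emptyset$ be the set of vertices with an edge into $I$. By~\eqref{eq:split}, each $p\in P$ sends weight only to its out-neighbors in $I$. Let $F$ be the undirected bipartite graph on $P\cup I$ that joins $p$ to $t$ when $\psi(p,t)>0$. While $F$ has a cycle, alternately raise and lower $\psi$ around it by the largest amount that keeps $\psi$ nonnegative. This deletes an edge of $F$, keeps the total at every vertex and terminal, and creates no new positive entry. So $\psi$ remains a split witness satisfying~\eqref{eq:split}. Once $F$ is a forest, apply one of two operations.

\begin{enumerate}
\item[(i)] If some $p\in P$ has a single neighbor $s$ in $F$, contract $p$ into $s$ and lower $c_s$ by $w_p$.
\item[(ii)] Otherwise, root each tree of $F$ at a terminal. Every $p\in P$ has degree at least two, so it has a child $\mu(p)\in I$, and these children are distinct. Contract every $p\in P$ into $\mu(p)$, and set $c_t=0$ for all $t\in I$.
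\end{enumerate}

\subsection{Correctness of the Weighted Algorithm}

\begin{lemma}[Both operations preserve the split witness]\label{lem:round}
After either operation, the restriction of $\psi$ to the remaining non-terminals is a split witness.
\end{lemma}
\begin{proof}
In operation~(i) we have $\psi(p,s)=w_p$, so the new capacities are respected. The terminals used by the remaining vertices stay essential by~\eqref{eq:split} and Lemma~\ref{lem:survive}.

Consider operation~(ii). Every nonempty $Q\subseteq P$ has more than $|Q|$ neighbors in $F$: the children $\mu(q)$ for $q\in Q$, and the parent of a vertex of $Q$ closest to a root. Now let $v\in U\setminus P$, let $X$ be $v$-tight, and put $Q=X\cap P$. No edge goes from $X\setminus Q$ to $I$, so
\[
\partial(X\setminus Q)\subseteq(\partial X\setminus I)\cup Q.
\]
If $Q\ne\emptyset$, then $|\partial X\cap I|>|Q|$, so $|\partial(X\setminus Q)|<|\partial X|$, contradicting~\eqref{eq:menger}. Hence every $v$-tight set avoids $P$. It follows that no terminal of $I$ is essential for $v$. Thus $v$ sends no weight to $I$, and the new capacities are respected.

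For any $Y\subseteq U\setminus P$, the boundary $\partial Y$ avoids $I$. Since $\mu$ is injective, the contractions preserve the size of this boundary and keep all its terminals. So every $v$-tight set remains $v$-tight, and every essential terminal of $v$ remains essential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
In a $k$-$T$-connected graph all terminals are essential for all vertices, so a split witness exists if $\sum_v w_v\le\sum_t c_t$. Whenever one exists, Lemma~\ref{lem:round} lets the algorithm continue until $U$ is empty, which takes at most $n$ rounds. The partition is connected, as in the proof of Theorem~\ref{thm:witness}.

A terminal receives a vertex only if that vertex sends it positive weight, and hence only while its remaining capacity is at least one. Operation~(i) charges the full weight to the capacity, which stays nonnegative. Operation~(ii) gives a terminal at most one vertex and then sets its capacity to zero. So the weight of a part exceeds its original capacity by at most $w_{\max}-1$.

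A round computes the depths, one minimum-cost flow, and the components of $\caR$, and it cancels at most $m$ cycles of $F$. By Proposition~\ref{prop:depth} below, this takes polynomial time.
\end{proof}

\subsection{Computing the Depths}

\begin{proposition}[Computing depths for one vertex]\label{prop:depth}
For $v\in U$, all depths $d_v(t)$ can be computed in $O(k(n+m))$ time.
\end{proposition}
\begin{proof}
Build a network whose nodes are the vertices of $U$, a copy $x'$ of each $x\in V$, and a sink $z$. The source is $v$. Add an arc $(u,x')$ of infinite capacity for each $(u,x)\in E$. Add unit-capacity arcs $(u',u)$ for $u\in U$ and $(t',z)$ for $t\in T$.

Let $Z$ be the source side of a cut of finite capacity, and let $X=Z\cap U$. The capacity is the size of the set $\{x\in V\setminus X: x'\in Z\}$, which contains $\partial X$. For every $X$ with $v\in X\subseteq U$, the choice $Z=X\cup\{x':x\in X\cup\partial X\}$ makes this set equal to $\partial X$. Hence the sets $X$ arising from minimum cuts are exactly the $v$-tight sets. For a minimum cut and a terminal $t$, we have $t\in\partial X$ if and only if $t'\in Z$.

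Compute a maximum flow, using at most $k$ augmenting paths. The source sides of minimum cuts are exactly the sets that contain $v$, omit $z$, and have no outgoing residual arc~\cite{PQ80}. For each terminal $t$, find the set $Z_t$ of nodes reachable from $\{v,t'\}$ in the residual network. If $z\in Z_t$, then $d_v(t)=\infty$. Otherwise, $Z_t\cap U$ is the smallest $v$-tight set with $t$ in its boundary, so $d_v(t)$ is $0$ if $(v,t)\in E$ and $|Z_t\cap U|$ if not.
\end{proof}

In particular, given the depths, the proof of Theorem~\ref{thm:contract} finds its edge without testing candidates. The partition of Theorem~\ref{thm:main} can therefore be computed in $O(kmn^2)$ time plus at most $n$ minimum-cost bipartite assignments.

\end{document}
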